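# The Fujita–Kato theorem for the compressible Navier–Stokes equations with large oscillations and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong solutions of the three-dimensional isentropic compressible Navier–Stokes equations are global if the initial velocity is small in $\dot H^{1/2}$, or only in $\dot B^{1/2}_{2,\infty}$, and the initial density is bounded and close to a constant in an integral norm. Vacuum is allowed, also at infinity. If $\lambda<7\mu$, we also prove the analogue of Kato's theorem in $L^{3,\infty}$. The thresholds depend on no subcritical norm of the velocity, so this reaches the endpoint of the theory of Hoff and Huang–Li–Xin. We show that the uniform density bound on which that theory rests is false at the endpoint.

## 1. Introduction

On $\mathbb R^3$ we consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=Lu,\qquad (\rho,u)\to(\rho_\infty,0)\ \text{ as }|x|\to\infty. \tag{1}
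$$
Here $\dot f=f_t+u\cdot\nabla f$, $L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$ and $P=a\rho^\gamma$. We assume $\mu>0$, $2\mu+3\lambda\ge0$, $a>0$, $\gamma>1$ and $\rho_\infty\ge0$. Put $\nu=2\mu+\lambda$, $P_\infty=P(\rho_\infty)$, and
$$
H(\rho|r)=\frac{P(\rho)-P(r)-P'(r)(\rho-r)}{\gamma-1},\qquad E_0=\int \tfrac12\rho_0|u_0|^2+H(\rho_0|\rho_\infty).
$$

### Previous results

For incompressible flow, smallness in $\dot H^{1/2}$ or $L^3$ implies global regularity (Fujita–Kato [FK], Kato [Ka]). The $\dot H^{1/2}$ theorem extends to inhomogeneous incompressible flow [HSWZ], where the density bound is automatic. For (1), after Matsumura–Nishida [MN], the best results are of three kinds.

* **Critical Besov spaces, without vacuum.** Danchin [Da] assumes that $u_0$ is small in $\dot B^{1/2}_{2,1}$ and $\rho_0-\rho_\infty$ is small in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$. See [CD, CMZ] for $L^p$ versions. Haspot [Ha] reaches $\dot H^{1/2}$ for the solenoidal part of the velocity when the data are axisymmetric.
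* **Small energy.** Extending Hoff [Ho1, Ho2], Huang–Li–Xin [HLX2] allow $0\le\rho_0\le\bar\rho$. They assume $\|u_0\|_{\dot H^\beta}\le M$ with $\beta\in(1/2,1]$, and $E_0\le\varepsilon(M,\beta,\bar\rho)$. They compare this with [FK, Ka], but $\beta=1/2$ is excluded.
* **Scaling-invariant products.** For $\rho_\infty=0$, H. Xu and Zhong [XZ1], improving Wen [We], assume that
$$
\bar\rho^{\,3}E_0\big(\|\nabla u_0\|_2^2+\|P_0\|_2^2\big)\quad\text{is small.} \tag{2}
$$
See [XZ2] for related conditions, and Lü–Song [LS] for two dimensions.

To my knowledge, it has remained open whether the Fujita–Kato and Kato conditions on the velocity suffice for (1), even when $\rho_0$ is constant.

### Results

Write $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$ and
$$B=\dot B^{1/2}_{2,\infty}=(L^2,\dot H^1)_{1/2,\infty},\qquad\text{so that}\quad \dot B^{1/2}_{2,1}\subset\dot H^{1/2}\subset B\subset L^{3,\infty}.$$
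We call the data *admissible* if
$$
\rho_0\ge0,\quad \rho_0-\rho_\infty\in H^1\cap W^{1,6},\quad u_0\in\dot H^1,\quad \nabla^2u_0\in L^2,\quad Lu_0-\nabla P_0\in\sqrt{\rho_0}\,L^2, \tag{3}
$$
with $\rho_0\in L^1$ when $\rho_\infty=0$, and $u_0\in L^2$ when $\rho_\infty>0$. These assumptions are only qualitative: no bound on these norms enters our thresholds.

We use the standard local theory [CCK, CK]. Admissible data have a unique strong solution on a maximal interval $[0,T^*)$, and $T^*$ is bounded below in terms of the norms in (3). On compact subintervals,
$$
\rho-\rho_\infty\in C_t(H^1\cap W^{1,6}),\quad u\in C_t\dot H^1,\quad \nabla^2u\in C_tL^2\cap L^2_tL^6,\quad u_t\in L^2_t\dot H^1,\quad \sqrt\rho\,u_t\in L^\infty_tL^2,
$$
and the energy identity holds. Set $K=(2\nu/\gamma)e^{2\gamma/\nu}$.

**Theorem 1.** *Let $\bar\rho\ge\rho_\infty>0$. There is $\varepsilon=\varepsilon(\mu,\lambda,a,\gamma,\rho_\infty,\bar\rho)>0$ with the following property. Suppose the data are admissible, $0\le\rho_0\le\bar\rho$, and either*

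*(a) $\|\rho_0-\rho_\infty\|_{L^2+B}+\|u_0\|_B\le\varepsilon$, or*

*(b) $\lambda<7\mu$ and $\|(\rho_0-\rho_\infty,u_0)\|_{L^2+B}+\|u_0\|_{L^{3,\infty}}\le\varepsilon$.*

*Then $T^*=\infty$ and $\|P(t)\|_\infty\le K\max\{1/t,4P_\infty\}$.*

In particular, for a given density bound it suffices that $(\rho_0-\rho_\infty,u_0)$ be small in $\dot H^{1/2}$. The energy may be arbitrarily large.

For vacuum at infinity we use the weaker quantity
$$
[u_0]^2=\sup_{s>0}\ \inf_{w\in\dot H^1}\Big(s^{-1}\|\sqrt{\rho_0}(u_0-w)\|_2^2+s\|\nabla w\|_2^2\Big)\le C\|\rho_0\|_\infty^{1/2}\|u_0\|_B^2 .
$$

**Theorem 2.** *Let $\rho_\infty=0$. There is $\varepsilon=\varepsilon(\mu,\lambda,\gamma)>0$ with the following property. Suppose the data are admissible, $\rho_0\le\bar\rho$, $\bar\rho\|P_0\|_{L^{3/2,\infty}}\le\varepsilon$, and either*

*(a) $\bar\rho^{3/4}[u_0]\le\varepsilon$, or*

*(b) $\lambda<7\mu$ and $\bar\rho^{2/3}\|u_0\|_{L^{3,\infty}(\rho_0dx)}\le\varepsilon$.*

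*Then $T^*=\infty$ and $\|P(t)\|_\infty\le K/t$.*

The proofs in [HLX2, We, XZ1, LS] establish $\rho\le2\bar\rho$. No such bound holds at the endpoint.

**Theorem 3.** *Let $a=\rho_\infty=1$ and $\rho_0\equiv1$. For all $\varepsilon,M>0$ there is a Schwartz field $u_0$ with $\|u_0\|_{H^{1/2}}\le\varepsilon$ whose solution is global and satisfies $\sup_{t\le1}\|\rho(t)\|_\infty>M$.*

**Comparison.** For fixed coefficients, the smallness conditions of [Da], [HLX2] and [We, XZ1] all imply ours.

* For [Da] this follows from $\dot B^{1/2}_{2,1}\subset B$.
* For (2), use $[u_0]^2\le\|\sqrt{\rho_0}u_0\|_2\|\nabla u_0\|_2$ and $\|P_0\|_{3/2}^3\le\|P_0\|_1\|P_0\|_2^2$.
* For [HLX2] with $\rho_\infty=0$, the infimum in $[u_0]^2$ is at most $C\min\{E_0/s,M^2s^{2\beta-1}\}$. With $\rho_\infty>0$, one has $\|u_0\|_2^2\le C(E_0+E_0^{2\beta/3}M^2)$, and one interpolates with $\dot H^\beta$.

We do not construct solutions from rough data, and we do not cover the velocities of negative regularity allowed in [CD, CMZ].

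### Method

We start from the idea of Lü–Song [LS]. They normalize the density bound by scaling, control the pressure in $L^2$ through its own damping, and estimate the effective flux through $\|\rho\dot u\|_p$ with $p<2$. The last estimate needs only a *finite* Lebesgue norm of the density.

We use this at every time scale, and give up the bound $\rho\le2\bar\rho$. In its place we propagate a scale-invariant $L^{12}$ bound on $(\rho-\bar\rho)_+$. This requires the flux to be small in $L^1_tL^\infty_x$ only on each dyadic time interval, with no summability over the intervals. A second new ingredient is a single convex functional of the pair $(u,t\dot u)$, which treats $B$ and $L^{3,\infty}$ together.

We also use Hoff's equation for $\dot u$ and his $L^q$ multiplier [Ho1], a Calderón-type splitting [Ca], the relative energy [FJN], and a Duhamel estimate in the manner of Meyer [Me].

## 2. Preliminaries

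Let $\chi$ be a smooth radial function, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S$ and $\Delta_j$ be the Fourier multipliers with symbols $\chi(\xi)$ and $\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$. Then $S=\sum_{j\le0}\Delta_j$ and $\|f\|_B\simeq\sup_j2^{j/2}\|\Delta_jf\|_2$.

**Scaling.** For $A,\tau>0$, the map
$$
(\rho,u,P)\mapsto\big(A\rho,\ \sqrt{\tau/A}\,u,\ \tau P\big)(\sqrt{A\tau}\,x,\tau t) \tag{4}
$$
preserves (1), with $a$ replaced by $\tau A^{-\gamma}a$. It preserves the hypotheses of Theorem 2. We call the case $A=1$ the *$\tau$-rescaling*.

**Flux and vorticity.** Put $G=P-P_\infty$, $F=\nu\operatorname{div}u-G$ and $\omega=\operatorname{curl}u$. Then
$$
\Delta F=\operatorname{div}(\rho\dot u),\qquad \mu\Delta\omega=\operatorname{curl}(\rho\dot u),\qquad \|\nabla u\|_4\le C\|(F,\omega,G)\|_4. \tag{5}
$$

**The equation for $\dot u$.** Write $\rho\dot u^i=\partial_j\Sigma_{ij}$, where $\Sigma_{ij}=\mu\partial_ju^i+((\mu+\lambda)\operatorname{div}u-P)\delta_{ij}$. We have
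$$
\partial_t\partial_j\Sigma_{ij}+\partial_k(u^k\partial_j\Sigma_{ij})=\partial_j\big(\dot\Sigma_{ij}+\Sigma_{ij}\operatorname{div}u-\Sigma_{ik}\partial_ku^j\big).
$$
Since $\dot P=-\gamma P\operatorname{div}u$, it follows that
$$
\partial_t(\rho\dot u)+\partial_k(\rho u^k\dot u)=L\dot u+\operatorname{div}\mathcal R,\qquad |\mathcal R|\le C(|\nabla u|^2+P|\nabla u|). \tag{6}
$$

We shall test equations of this form, for an unknown $W$, with $\nabla\Phi(W)$, where $\nabla\Phi$ is Lipschitz and vanishes at $0$. The left side then gives $\frac d{dt}\int\rho\Phi(W)$. To justify this, pass to Lagrangian coordinates, which are bi-Lipschitz because $\nabla u\in L^1_tL^\infty$. There $W\in L^2_t\mathcal V$ and $\partial_t(\rho_0W)\in L^2_t\mathcal V'$, where $\mathcal V=\dot H^1\cap L^2(\rho_0dx)$. The chain rule follows by mollifying in time.

**Lemma 4.** *If $T^*<\infty$, then $\|\rho\|_\infty+\|\nabla u\|_4$ is unbounded on $[0,T^*)$.*

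*Proof.* We recall the argument of [HLX1], to cover $\rho_\infty>0$ as well. Suppose the quantity is bounded. The energy identity gives $\sqrt\rho u,G\in L^\infty_tL^2$ and $\nabla u\in L^2_tL^2$ on $(0,T^*)$. Hence $\mathcal R\in L^2_tL^2$.

Testing (6) with $\dot u$ gives $\sqrt\rho\dot u\in L^\infty_tL^2$ and $\nabla\dot u\in L^2_tL^2$. Testing the momentum equation with $u$ then gives $\nabla u\in L^\infty_tL^2$. By (5), $\nabla F,\nabla\omega\in L^2_t(L^2\cap L^6)$, so $\operatorname{div}u,\omega\in L^2_tL^\infty$. For $p=2,6$,
$$
\tfrac d{dt}\|\nabla\rho\|_p\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_p+C\|\nabla F\|_p,\qquad \|\nabla^2u\|_p\le C\|(\rho\dot u,\nabla\rho)\|_p .
$$
We also have the logarithmic inequality [HLX1]
$$\|\nabla u\|_\infty\le C\|(\operatorname{div}u,\omega)\|_\infty\log(e+\|\nabla^2u\|_6)+C\|\nabla u\|_2+C.$$
Gronwall's lemma bounds $\log(e+\|\nabla\rho\|_6)$. Thus $\nabla u\in L^1_tL^\infty$, and $\|\nabla\rho\|_2$ and $\|\nabla^2u\|_2$ are bounded. All norms in (3) stay bounded, so the solution extends past $T^*$, a contradiction. ∎

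**A convex function.** Either let $q=2$, or assume $\lambda<7\mu$ and fix $q\in(3,4)$ so close to $3$ that $4\mu(q-1)>(\mu+\lambda)(q-2)^2$. Define
$$
h(s)=\min\{1,s\}^{q-2},\qquad \Phi(W)=\int_0^{|W|}sh(s)\,ds\simeq\min\{|W|^q,|W|^2\}.
$$
Then $\nabla\Phi(W)=hW$, where $h=h(|W|)$, and $|\nabla(hW)|\le3h|\nabla W|$.

Let $W=(v,z)\in\dot H^1(\mathbb R^3;\mathbb R^3\times\mathbb R^3)$, with $L$ acting on each half. We claim that
$$
\langle -LW,hW\rangle\ge c_0\int h|\nabla W|^2,\qquad c_0=c_0(\mu,\lambda,q)>0. \tag{7}
$$
Put $d=|(\operatorname{div}v,\operatorname{div}z)|$ and $\theta=|W|h'/h\in\{0,q-2\}$. After integration by parts, the integrand on the left is at least
$$
h\Big[\mu|\nabla W|^2+\mu\theta|\nabla|W||^2+(\mu+\lambda)\big(d^2-\theta d\,|\nabla|W||\big)\Big].
$$
The last parenthesis is at least $-\theta^2|\nabla|W||^2/4$. Since $|\nabla|W||\le|\nabla W|$, the choice of $q$ gives (7).

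## 3. The scale-invariant estimate

Put $\Pi=(P-2P_\infty)_+$ and $\Theta(s)=s^2/(1+s)$. Define
$$
\mathcal K_2=\inf_{w\in\dot H^1}\big(\|\sqrt{\rho_0}(u_0-w)\|_2^2+\|\nabla w\|_2^2\big),\qquad \mathcal K_q=\int\rho_0\Phi(u_0)\quad(q>2).
$$
In this section constants depend only on $\mu,\lambda,\gamma$, and **not on $a$ or $\rho_\infty$**. The function $g$ below is a slowly varying part of the pressure. It rescales like $P$, and is nonzero only in Section 5.

**Proposition 5.** *There is $\delta_0\in(0,1)$ such that the following holds for $0<\delta\le\delta_0$. Let $(\rho,u)$ be a strong solution on $[0,T]$ with $\rho_0\le1$ and $P_\infty T\le1$. Let $|g|\le P_\infty/2$ and $\nabla g\in L^\infty_tL^2$. Suppose that, for every $\tau\in(0,T]$, the $\tau$-rescaled solution satisfies*
$$
\mathcal K_q+\int\Theta(\Pi_0)\le\delta^4 \tag{H1}
$$
*and, for $0\le t\le1$ and all $\psi\in\dot H^1\cap L^2(\rho\,dx)$,*
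$$
\big\|\min\{|G-g|,P_\infty\}\big\|_2+\|g\|_4\le\delta^2,\qquad \Big|\int\nabla g\cdot\psi\Big|\le\delta^2\big(\|\sqrt\rho\psi\|_2+\|\nabla\psi\|_2\big). \tag{H2}
$$
*Then, for $0<t\le T$,*
$$
\|P\|_\infty\le K/t,\qquad \|\nabla u\|_4\le C\delta t^{-5/8},\qquad \|(F,\omega)\|_4\le C\delta^{4/q}t^{-5/8}.
$$
*If $q=2$, then also $\|\nabla u\|_2\le C\delta^2t^{-1/4}$.*

*Proof.* The function
$$
X(t)=t^{5/8}\|(F,\omega)(t)\|_4+\int_{t/2}^t\|F\|_\infty\,ds
$$
is continuous, vanishes at $0$, and is invariant under $\tau$-rescaling. We show that $X\le\delta$ on $[0,\tau]$ implies $X(\tau)\le C\delta^{4/q}$. Since $q<4$, this is at most $\delta/2$ for small $\delta_0$, and continuity then gives the bound on all of $[0,T]$. The other conclusions are obtained along the way.

After rescaling, we may assume that $\tau=1$, $P_\infty\le1$, and $X\le\delta$ on $[0,1]$.

**Step 1: the maximum of the pressure.** Along a particle path, either $P\equiv0$ or
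$$
\frac d{dt}\frac1P=\frac\gamma\nu\Big(1+\frac{F-P_\infty}{P}\Big).
$$
Integrate over $[t/2,t]$, where $\int(\|F\|_\infty+P_\infty)\,ds\le2$. This gives $1/P(t)\ge\frac{\gamma t}{2\nu}e^{-2\gamma/\nu}$, that is,
$$
\|P(t)\|_\infty\le K/t. \tag{8}
$$

**Step 2: the excess density.** Let $b=(\rho-1)_+$ and $p\in\{4,12\}$. Since $\rho_\infty\le1$, we have $G\ge0$ wherever $b>0$. There $-\operatorname{div}u\le|F|/\nu$. Hence
$$
\frac d{dt}\int b^p=-\int\big((p-1)b^p+pb^{p-1}\big)\operatorname{div}u\le\frac p\nu\Big(\|F\|_\infty\|b\|_p^p+\|F\|_p\|b\|_p^{p-1}\Big).
$$
From $X\le\delta$ and $\|F\|_{12}\le\|F\|_4^{1/3}\|F\|_\infty^{2/3}$ we get $\int_{t/2}^t\|F\|_p\,ds\le C\delta t^{3/(2p)}$.

Apply Gronwall's lemma with $b(0)=0$, and split $(0,t)$ dyadically. If $e^{\delta_0/\nu}\le2^{1/16}$, then
$$
\|b(t)\|_p\le C\delta\sum_{k\ge0}e^{(k+1)\delta/\nu}(2^{-k}t)^{3/(2p)}\le C\delta t^{3/(2p)}. \tag{9}
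$$

**Step 3: the pressure in $L^2$.** Let $y=\int\Theta(\Pi)$. Then
$$y'=-\int\big(\gamma P\Theta'(\Pi)-\Theta(\Pi)\big)\operatorname{div}u.$$
We have $\Theta\le s\Theta'\le2\Theta$ and $\Theta'\le2\sqrt\Theta$. So the coefficient of $\operatorname{div}u$ lies between $0$ and $2\gamma(\Theta+P_\infty\Theta')$. It is supported where $G\ge0$. Therefore
$$
y'\le C\|F\|_4\big(\|\Theta(\Pi)\|_{4/3}+P_\infty\|\Theta'(\Pi)\|_{4/3}\big).
$$
By (8), $\|\Theta(\Pi)\|_{4/3}\le Ct^{-1/4}y^{3/4}$. If $P_\infty>0$, then $G-g\ge P_\infty/2$ on $\{\Pi>0\}$, and (H2) gives $P_\infty^2|\{\Pi>0\}|\le4\delta^4$. Hölder's inequality then yields $P_\infty\|\Theta'(\Pi)\|_{4/3}\le C\delta y^{1/2}$. Thus
$$
y'\le C\delta t^{-7/8}(y+\delta^4)^{3/4},
$$
and (H1) gives $y(1)\le C\delta^4$.

At $t=1$ we have $\Pi\le K$, so $\|\Pi\|_2\le C\delta^2$. Pointwise,
$$|G-g|\le\Pi+\tfrac32\min\{|G-g|,P_\infty\}.$$
Hence, at $t=1$, $\|G-g\|_2\le C\delta^2$ and $\|G-g\|_\infty\le C$, and so $\|G\|_4\le C\delta$. The same argument applies to the $t$-rescaled solution for every $t\le1$. Together with (5), it gives
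$$
\|(G-g)(t)\|_2\le C\delta^2t^{-1/4},\qquad \|\nabla u(t)\|_4\le C\delta t^{-5/8}. \tag{10}
$$

**Step 4: a joint estimate for $u$ and $t\dot u$.** If $q=2$, choose a time-independent $w$ with $\|\sqrt{\rho_0}(u_0-w)\|_2^2+\|\nabla w\|_2^2\le2\delta^4$. If $q>2$, put $w=0$. For a constant $\kappa\in(0,1)$ to be chosen, set
$$
v=u-w,\qquad z=\kappa t\dot u,\qquad W=(v,z),\qquad Y=\int\rho\Phi(W),\qquad D=\int h|\nabla W|^2.
$$
Then $Y(0)\le\delta^4$. By (1) and (6),
$$
\begin{aligned}
\rho\dot v-Lv&=Lw-\nabla(G-g)-\nabla g-\rho u\cdot\nabla w,\\
\rho\dot z-Lz&=\kappa\big(Lu-\nabla(G-g)-\nabla g+t\operatorname{div}\mathcal R\big).
\end{aligned}
$$
By (8), $t|\mathcal R|\le C(t|\nabla u|^2+|\nabla u|)$. Also $|\nabla u|\le|\nabla W|+|\nabla w|$. Test the system with $hW$, and use (7), (H2) and $h\le1$. With $C$ independent of $\kappa$, we get
$$
Y'+c_0D\le C\kappa D+CD^{1/2}\big(\delta^2+\|G-g\|_2+t\|\nabla u\|_4^2\big)+C\delta^2Y^{1/2}+J,
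$$
where $J=\int\rho|u||\nabla w||v|$.

The term $J$ occurs only when $q=2$, and then $h=1$. Since $\rho=\min\{\rho,1\}+b$, (9) gives
$$
\|\rho v\|_3\le\|\sqrt\rho v\|_2^{1/2}\|v\|_6^{1/2}+\|b\|_6\|v\|_6\le C(Y^{1/2}+D^{1/2}).
$$
Hence
$$J\le\|\nabla w\|_2\|u\|_6\|\rho v\|_3\le C\delta^2(\delta^2+D^{1/2})(Y^{1/2}+D^{1/2}).$$
Fix $\kappa$ with $C\kappa\le c_0/8$, and then take $\delta_0$ small. By (10) and Young's inequality, $Y'+\frac{c_0}2D\le CY+C\delta^4t^{-1/2}$. Therefore
$$
\sup_{[0,1]}Y+\int_0^1D\,dt\le C\delta^4. \tag{11}
$$

In the last two steps, fixed-time estimates are for almost every $t\in[1/2,1]$. On this interval $|\dot u|\le C|W|$.

**Step 5: low frequencies of $F$ and $\omega$.** Test
$$\rho\dot u=Lv+Lw-\nabla(G-g)-\nabla g$$
with $h(|v|)v$. Use (7) with $z=0$, the bound $|\dot u|\,h(|v|)|v|\le C\Phi(W)$, and (H2), (10), (11). This gives
$$
\int h(|v|)|\nabla v|^2\le C\delta^4. \tag{12}
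$$
For $q=2$ it follows that $\|\nabla u\|_2\le C\delta^2$, which rescales to the last claim of the proposition.

Let $V=h(|v|)^{1/2}v$. By (12), $\|\nabla V\|_2\le C\delta^2$. So $d_y=|V(\cdot-y)-V|$ satisfies $\|d_y\|_2\le C\delta^2|y|$. The map $V\mapsto v$ is $(2/q)$-Hölder on the unit ball and is the identity outside it. Hence
$$|v(\cdot-y)-v|\le C(d_y^{2/q}+d_y).$$
If $\varphi$ is the Schwartz kernel of $S$, then
$$S\partial_iv=\int\partial_i\varphi(y)\,\big(v(\cdot-y)-v\big)\,dy.$$
Thus $\|S\nabla v\|_{L^q+L^2}\le C\delta^{4/q}$. We also have $\|\nabla w\|_2+\|G-g\|_2+\|g\|_4\le C\delta^2$. Bernstein's inequality gives
$$
\|S(F,\omega)\|_{L^4\cap L^\infty}\le C\delta^{4/q}. \tag{13}
$$

**Step 6: high frequencies of $F$ and $\omega$.** By (5), $(1-S)(F,\omega)=k*(\rho\dot u)$, where the kernel $k$ is $O(|x|^{-2})$ near $0$ and decreases rapidly at infinity. So $k\in L^s$ for $1\le s<3/2$. Convolution with $k$ therefore maps
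$$
L^p\to L^4\quad(12/7<p\le4),\qquad L^p\to L^\infty\quad(p>3).
$$
Split $W=W_1+W_2$ with $W_1=W\mathbf 1_{|W|\le1}$. By (11), $\int\rho(|W_1|^q+|W_2|^2)\le C\delta^4$.

Let $\Omega=\{\rho>2\}$. Outside $\Omega$, the norm of $\rho W$ in $L^q+L^2$ is at most $C\delta^{4/q}$. On $\Omega$ we have $\rho\le2b$, so $\int_\Omega\rho\le\int_\Omega\rho^{12}\le C$ by (9). Hölder's inequality gives $\|\sqrt\rho W\|_{L^2(\Omega)}\le C\delta^{4/q}$, and then
$$
\|\rho W\|_{L^{24/13}(\Omega)}\le\|\rho\|_{L^{12}(\Omega)}^{1/2}\|\sqrt\rho W\|_{L^2(\Omega)}\le C\delta^{4/q}.
$$
Since $24/13>12/7$, we conclude that
$$
\|(1-S)(F,\omega)\|_4\le C\delta^{4/q}. \tag{14}
$$

Finally, Sobolev's inequality for $h^{1/2}W$ gives $\|W_1\|_{3q}\le CD^{1/q}$ and $\|W_2\|_6\le CD^{1/2}$. We have $\rho\le1+b$ with $\|b\|_{12}\le C$. Each of $W_1,W_2,bW_1,bW_2$ is thus bounded by $C(D^{1/q}+D^{1/2})$ in some $L^p$ with $p\ge4$. By (11),
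$$
\int_{1/2}^1\|(1-S)F\|_\infty\,dt\le C\int_{1/2}^1(D^{1/q}+D^{1/2})\,dt\le C\delta^{4/q}. \tag{15}
$$
Estimates (13)–(15) and continuity in time give $X(1)\le C\delta^{4/q}$. ∎

## 4. Proof of Theorem 2

By (4) we may take $\bar\rho=1$. Put $g=0$. Since $P_\infty=0$, (H2) and the condition $P_\infty T\le1$ are trivial. The hypotheses of the theorem are invariant under rescaling, so it suffices to check (H1) for $\tau=1$.

Since $\Theta'(s)\le2\min\{s,1\}$,
$$
\int\Theta(P_0)\le\varepsilon^{3/2}\int_0^\infty\Theta'(s)s^{-3/2}\,ds\le C\varepsilon^{3/2}.
$$
In case (a), $\mathcal K_2\le\varepsilon^2$. In case (b), because $q>3$,
$$
\mathcal K_q=\int_0^\infty sh(s)\int_{\{|u_0|>s\}}\rho_0\,dx\,ds\le\varepsilon^3\int_0^\infty h(s)s^{-2}\,ds\le C\varepsilon^3.
$$
For small $\varepsilon$, Proposition 5 applies with $\delta=\delta_0$ for every $T<T^*$. Lemma 4 gives $T^*=\infty$. ∎

## 5. Proof of Theorem 1

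By (4) we may take $\rho_\infty=a=1$. Constants may now depend on $\bar\rho$. Proposition 5 covers time intervals of length one, so we must also control the acoustic low frequencies.

With a new meaning for $v$ and $w$, set
$$
\sigma=\rho-1,\qquad m=\rho u,\qquad r=1+S\sigma,\qquad w=Sm,\qquad v=u-w,\qquad \mathcal H=H(\rho|r),
$$
$$
\ell=\sup_{j\le0}2^{j/2}\|\Delta_j(\sigma,m)\|_2,\qquad \mathcal E=\int\tfrac12\rho|v|^2+\mathcal H,\qquad N(t)=\ell^2+\mathcal E+\int_{(t-1)_+}^t\|\nabla u\|_2^2\,ds.
$$
Bernstein's inequality and $B\subset L^{3,\infty}$ give
$$
\|(r-1,w)\|_{L^{3,\infty}\cap L^\infty}+\|\nabla^k(r,w)\|_{L^2\cap L^\infty}\le C\ell\qquad(k=1,2). \tag{16}
$$
Moreover,
$$
\rho-r=(1-S)\sigma,\qquad v=(1-S)u-S(\sigma u). \tag{17}
$$

Let $\eta>0$ be small and $\varepsilon\le\eta^2$. Since $L^2+B\subset L^2+(L^4\cap L^\infty)$, we have $\|\sigma_0u_0\|_{L^1+L^2}\le C\varepsilon^2$. With $m_0=u_0+\sigma_0u_0$ and (17), this gives $N(0)\le C\eta^4$.

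Assume that $N\le\eta^2$ on $[0,T]$, where $T<T^*$. We shall prove that $N\le C\eta^3$ there, with $C$ independent of $T$.

By (16), $|r-1|\le C\eta\le1/4$. Hence $\mathcal H\simeq(\rho-r)^2$ for $\rho\le2$, and $\mathcal H\simeq\rho^\gamma$ for $\rho\ge2$. In particular $|\{\rho<1/2\}|\le C\eta^2$, so Sobolev's inequality gives
$$
\|\psi\|_2\le C\big(\|\sqrt\rho\psi\|_2+\|\nabla\psi\|_2\big). \tag{18}
$$

**Step 1: the density bound.** Let $R=\max\{\bar\rho,(4K)^{1/\gamma}\}$. Call $t_0$ *good* if $t_0=0$, or if $\rho(t_0)\le R$ and $\|\nabla u(t_0)\|_2\le2\eta$. We claim that Proposition 5 applies on $[t_0,\min\{t_0+1,T\}]$ for every good $t_0$, with $g=P(r)-1$ and $\delta=\delta_0$.

First, (16) and (18) give
$$
\|\min\{|G-g|,1\}\|_2+\|g\|_{L^4\cap L^\infty}+\|\Pi(t_0)\|_2\le C\eta,\qquad \Big|\int\nabla g\cdot\psi\Big|\le C\eta\big(\|\sqrt\rho\psi\|_2+\|\nabla\psi\|_2\big).
$$
Normalize the density by (4) with $A=1/R$ and $\tau=1$. This preserves time and the values of the pressure, and changes norms by fixed factors. A further $\tau$-rescaling with $\tau\le1$ only improves these bounds: the $L^2$ norms gain a factor $\tau^{1/4}$, the $L^4$ norm gains $\tau^{5/8}$, and the last constant gains at least $\tau^{1/4}$. Since $\Theta(s)\le s^2$, this verifies (H2) and the pressure part of (H1).

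For $t_0=0$, $\mathcal K_q$ is small as in Section 4. For $t_0>0$, take $q=2$ and use the velocity itself as the competitor, which gives $\mathcal K_2\le C\tau^{1/2}\eta^2$. This proves the claim.

If $t_0$ is good and $t_0+1/2\le T$, then $[t_0+1/4,t_0+1/2]$ contains a good time. Indeed $P\le4K$ on that interval, and the mean of $\|\nabla u\|_2^2$ over it is at most $4\eta^2$. By induction,
$$
\|P(t)\|_\infty\le K\max\{1/t,4\},\qquad \|\nabla u(t)\|_4\le C(1+t^{-5/8})\qquad(0<t\le T). \tag{19}
$$

**Step 2: low frequencies.** In conservative variables, (1) reads
$$
\sigma_t+\operatorname{div}m=0,\qquad m_t+\gamma\nabla\sigma-Lm=\mathcal Q,
$$
$$
\mathcal Q=-\operatorname{div}(\rho u\otimes u)-(\gamma-1)\nabla H(\rho|1)-L(\sigma u).
$$
Where $\rho\ge1/2$, we have $|\sigma u|\le\sigma^2/\rho+\rho|u|^2\le CH(\rho|1)+\rho|u|^2$. Therefore
$$
\rho|u|^2+H(\rho|1)+|\sigma u|\le C\big(\rho|v|^2+\mathcal H+|u|\mathbf 1_{\rho<1/2}\big)+C\big(|w|^2+|r-1|^2\big).
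$$
Put $\Lambda=\eta^2+\eta\|\nabla u\|_2$. The first group on the right has $L^1$ norm at most $C\Lambda$. The second has $L^{3/2,\infty}$ norm at most $C\eta^2$. Young's inequality and its weak form give, for $j\le0$,
$$
\|\Delta_j(\sigma u)\|_2\le C2^{j/2}\Lambda,\qquad \|\Delta_j\mathcal Q\|_2\le C2^{3j/2}\Lambda. \tag{20}
$$

For $|\xi|\le2$, the propagator of the linear system is bounded by $Ce^{-c|\xi|^2t}$. This standard fact follows by differentiating $\gamma|\hat\sigma|^2+|\hat m|^2+c_1\operatorname{Re}(i\xi\hat\sigma\cdot\overline{\hat m})$ with $c_1$ small. The integral of $\Lambda$ over any interval of length at most one is at most $2\eta^2$. Duhamel's formula therefore yields
$$
\ell(t)\le C\ell(0)+C\sup_{j\le0}\int_0^t4^je^{-c4^j(t-s)}\Lambda(s)\,ds\le C\eta^2. \tag{21}
$$
Applying $S$ to the system also gives
$$
\|(r_t,w_t)\|_{L^2\cap L^\infty}\le C\Lambda. \tag{22}
$$

**Step 3: relative energy.** Let $e(\rho)=\rho^\gamma/(\gamma-1)$. The continuity equation gives
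$$
\frac d{dt}\int\mathcal H=-\int(P-P(r))\operatorname{div}u-\int e''(r)(\rho-r)(r_t+u\cdot\nabla r).
$$
Adding the momentum equation tested with $v$, we obtain
$$
\begin{aligned}
\mathcal E'+\langle-Lu,v\rangle={}&-\int\rho v\cdot\big(w_t+u\cdot\nabla w+\nabla e'(r)\big)-\int(P-P(r))\operatorname{div}w\\
&-\int e''(r)(\rho-r)(r_t+w\cdot\nabla r).
\end{aligned}
$$
We have $\rho\le C(1+\mathcal H)$ and $|\rho-r|+|P-P(r)|\le C(\mathcal H^{1/2}+\mathcal H)$. Write $u=v+w$ and use (16), (21) and (22). The right side is then at most $C\eta\Lambda$. Also $\langle-Lu,v\rangle\ge\mu\|\nabla u\|_2^2-C\eta^2\|\nabla u\|_2$. Hence
$$
\mathcal E'+\tfrac\mu2\|\nabla u\|_2^2\le C\eta^3. \tag{23}
$$
In particular $\mathcal E\le C\eta^3$ for $t\le1$.

**Step 4: damping for $t\ge1$.** By (19), now $\rho\le R$, so $\mathcal H\simeq(\rho-r)^2$. Put
$$
\psi=\nabla\Delta^{-1}(\rho-r),\qquad \mathcal I=\int\rho v\cdot\psi,\qquad Z=\|\nabla u\|_2+\eta^2.
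$$
The spectrum of $\rho-r$ lies in $|\xi|\ge1$. So $\|\psi\|_{H^1}\le C\|\rho-r\|_2$ and $|\mathcal I|\le C\mathcal E$.

By (17) and (20), $\|v\|_{H^1}\le CZ$. Moreover $\psi_t=-\nabla\Delta^{-1}\operatorname{div}(\rho v+\sigma w)$, and
$$\|\sigma w\|_2\le\|\rho-r\|_2\|w\|_\infty+\|r-1\|_4\|w\|_4\le C\eta^2.$$
Thus $\|\psi_t\|_2\le CZ$. Now compute
$$
\mathcal I'=\int(P-P(r))(\rho-r)+\int\psi\cdot\big(Lu-\nabla P(r)-\rho w_t-\rho u\cdot\nabla w\big)+\int\rho v\cdot(\psi_t+u\cdot\nabla\psi).
$$
The first integral is at least $c\|\rho-r\|_2^2$. The second is bounded in absolute value by $CZ\|\rho-r\|_2$. The third is bounded in absolute value by
$$C\|v\|_2\|\psi_t\|_2+C\|v\|_3\|u\|_6\|\nabla\psi\|_2\le CZ^2.$$
Since $\int\rho|v|^2\le CZ^2$, it follows that $\mathcal I'\ge c\mathcal E-CZ^2$.

For a small fixed $c_2>0$, the function $\tilde{\mathcal E}=\mathcal E-c_2\mathcal I$ is comparable to $\mathcal E$. By (23) it satisfies $\tilde{\mathcal E}'+c\tilde{\mathcal E}\le C\eta^3$. Hence $\mathcal E\le C\eta^3$ on $[0,T]$. Integrating (23) over unit intervals and using (21), we get $N\le C\eta^3$.

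Fix $\eta$ so small that $C\eta^3\le\eta^2/2$. By continuity, $N\le\eta^2$ on $[0,T^*)$. So (19) holds there, and Lemma 4 gives $T^*=\infty$. ∎

## 6. Proof of Theorem 3

We use the failure of $\dot H^{3/2}\subset L^\infty$, together with the identity for $\nu\log\rho+\Delta^{-1}\operatorname{div}(\rho u)$ used by Desjardins [De].

Let $\zeta$ be a real radial Schwartz function with $\zeta(0)=1$ and spectrum in $\{1<|\xi|<2\}$. For large $n$, put
$$
\alpha=n^{-2/3},\qquad \phi=\alpha\sum_{j=1}^n\zeta(2^jx),\qquad u_0=\nabla\phi.
$$
Then $\phi(0)=n^{1/3}$. By orthogonality,
$$
\|u_0\|_{H^{1/2}}\le Cn^{-1/6},\qquad \|u_0\|_B^2+E_0\le C\alpha^2,\qquad \|\nabla u_0\|_2^2\le C\alpha^22^n.
$$
The solution is global by Theorem 1. By uniqueness $u$ is odd in $x$, so $u(0,t)=0$.

For $t\le1$ let $\alpha_t^2=\alpha^2\min\{1,2^n\sqrt t\}$. For $\tau\le t$, the $\tau$-rescaled solution has $\Pi_0=0$ and $\mathcal K_2\le C\alpha_t^2$. By the energy identity, it also has $\|\min\{|G|,P_\infty\}\|_2^2\le C\sqrt\tau\,\alpha^2\le C\alpha_t^2$. Proposition 5, with $q=2$, $g=0$, $T=t$ and $\delta^2=C\alpha_t$, gives
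$$
t^{1/4}\|\nabla u(t)\|_2+t^{5/8}\|(F,\omega)(t)\|_4\le C\alpha_t. \tag{24}
$$

Suppose that $\rho\le M$ for $t\le1$. Then $\|G\|_{L^4\cap L^\infty}\le C_M$, with $C_M$ independent of $n$. Morrey's inequality gives $|u(x)|\le C\|\nabla u\|_4|x|^{1/4}$. Splitting the integral at $|x|=\sqrt t$, and using (5) and (24), we find
$$
\int\frac{|u|^2}{|x|^3}\,dx\le Ct^{1/4}\|\nabla u\|_4^2+Ct^{-1/2}\|u\|_6^2\le C\frac{\alpha_t^2}t+C_M.
$$
The integral of the right side over $(0,1)$ is at most $C\alpha^2n+C_M\le C_M$.

Let $\Gamma=-1/(4\pi|x|)$ and $\Psi(t)=-\int\nabla\Gamma\cdot\rho u$. Then $\Psi(0)=\phi(0)$ and $|\Psi(1)|\le C\|\rho u(1)\|_{L^2\cap L^6}\le C_M$. By (5), $F(0,t)=-\int\nabla\Gamma\cdot\rho\dot u$. Since $u(0,t)=0$, integration by parts produces no term at the origin, and
$$
\Psi'=F(0,t)-\int\rho\,u\otimes u:\nabla^2\Gamma,\qquad \nu\frac d{dt}\log\rho(0,t)=-F(0,t)-G(0,t).
$$
Add these identities and integrate over $(0,1)$:
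$$
\nu\log M\ge\nu\log\rho(0,1)\ge n^{1/3}-C_M.
$$
This is false for large $n$. ∎
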